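# An upper bound on the mass of a gluonic mediator for the gamma ray excess at the Galactic Centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 750 GeV pseudoscalar coupled to gluons and to scalar dark matter was proposed as the common origin of a di-photon signal at the LHC and of the Galactic Centre excess. We analyse this portal for arbitrary mediator mass $M$, replacing the parameter scan with two relations that contain no free couplings. The first bounds the mono-jet rate from below, at leading order and for any parton distributions. The second gives the spin-independent nucleon cross section, which is finite at one loop and grows as $\langle\sigma v\rangle^2M^4$. For a thermal relic at the best fit of the excess, the LZ limit requires $M<830$ GeV. If the relative width is at most 10%, and under a stated assumption on the selection efficiency, ATLAS data lower this to $M<320$ GeV. We extend the direct detection bound to any number of interfering mediators.

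## 1 Introduction

The Fermi LAT data contain an excess of GeV photons from the Galactic Centre (GCE). One interpretation is dark matter (DM) annihilation into gluons, for which the fit of [1] gives

$$m=57.5^{+7.5}_{-6.3}\ {\rm GeV},\qquad \langle\sigma v\rangle=2.16^{+0.35}_{-0.32}\times10^{-26}\ {\rm cm^3/s}. \tag{1.1}$$

This cross section agrees with that of a thermal relic, about $2.2\times10^{-26}\,{\rm cm^3/s}$ [2]. Whether dwarf galaxies exclude or support such a signal is debated [3, 4], so laboratory tests are valuable.

Hektor and Marzola [5] obtained this annihilation channel from a 750 GeV pseudoscalar, which also accounted for the di-photon excess of 2015. Their scan found points compatible with both signals and with the mono-jet limits of the time (see also [6]). They regarded direct detection as ineffective. The di-photon excess disappeared with more data [7], but this only restricts the electroweak couplings of the mediator. It leaves open whether a resonance produced by gluon fusion, at 750 GeV or at any other mass, can be responsible for the GCE.

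Collider analyses of pseudoscalar explanations of the GCE have mostly assumed couplings to quarks [8], and so have the calculations of loop-induced scattering in [9]. The closest work to ours is by Bell et al. [3]. They computed the one-loop amplitude with two $\phi G\widetilde G$ vertices for Dirac DM, at leading order in QCD, and studied mediators of 5–100 GeV. They noted that one product of couplings controls both annihilation and scattering. For mediators heavier than the DM particle, they found the scattering mostly unobservable.

Here we treat the scalar DM of [5], include QCD corrections, and show that scattering becomes observable for heavy mediators. We also derive a mono-jet inequality that covers the intermediate masses. To our knowledge, both results and the ensuing bound on $M$ are new. Section 2 defines the model, section 3 derives the constraints, and section 4 summarises them. All numbers follow from the displayed formulae and published inputs; no simulation was performed.

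## 2 The model

We add to the Standard Model a pseudoscalar $\phi$ of mass $M$ and a real, $Z_2$-odd scalar $S$ of mass $m<M/2$, with

$$\mathcal L_{\rm int}=\tfrac12\,g\,\phi S^2+\kappa\,\phi\,G^a_{\mu\nu}\widetilde G^{a\mu\nu},\qquad \widetilde G_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\alpha\beta}G^{\alpha\beta}, \tag{2.1}$$

and $\langle\phi\rangle=0$. In the notation of [5], $g=g_S$ and $\kappa=c_3/v$. Couplings to electroweak bosons may be present. We assume that gluons dominate the annihilation, and we neglect electroweak loops. The total width $\Gamma=\gamma M$ is a free parameter.

We write $a=\alpha_s/\pi$ and use two-loop running from $\alpha_s(M_Z)=0.118$. The coupling runs as $\kappa(\mu)\propto a(\mu)$, up to mixing with the axial current, which enters at relative order $a^2$.

The annihilation cross section at rest is

$$\langle\sigma v\rangle=\frac{16K}{\pi}\,\frac{m^2g^2\kappa^2(2m)}{(M^2-4m^2)^2+M^2\Gamma^2},\qquad K=1+\frac{221}{12}\,a(2m)+174\,a^2(2m). \tag{2.2}$$

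The factor $K$ is the five-flavour absorptive part of the $G\widetilde G$ correlator [10], obtained by continuing eq. (3.5) of [11] to timelike momenta. With $\beta^2=1-4m^2/M^2$, it follows that

$$g^2\kappa^2(2m)\ \ge\ \frac{\pi\langle\sigma v\rangle M^4\beta^4}{16Km^2}, \tag{2.3}$$

with equality up to terms of order $\gamma^2$. This is the only information on the couplings that we need.

## 3 Compatibility of the mediator with the excess

We consider the $1\sigma$ mass range $51.2\le m\le65$ GeV of eq. (1.1). We fix $\langle\sigma v\rangle=2.16\times10^{-26}\,{\rm cm^3/s}=1.85\times10^{-9}\,{\rm GeV^{-2}}$. Since the relic abundance also requires this value, the bounds do not depend on the inner profile of the halo. We apply in turn (i) the mono-jet limits and (ii) the direct detection limits.

### 3.1 LHC constraints

We compare mediator production with a process whose rate is already known. For a point-like Higgs coupling $\kappa_H H G^2$, with $\kappa_H=\alpha_s/(12\pi v)$, the leading-order cross section at 13 TeV is [12]

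$$\sigma_H=0.628\ {\rm fb}\qquad\text{for}\qquad p_T>p_0=1\ {\rm TeV}.$$

The partonic threshold of this sample is $\sqrt{s_0}=p_0+\sqrt{p_0^2+m_H^2}=2008$ GeV.

Let $\sigma_{q^2}$ be the leading-order cross section for a jet plus a mediator of squared invariant mass $q^2$. For $m_H^2\le q^2<s_0$ and any non-negative parton distributions,

$$\sigma_{q^2}(p_T>\eta\,p_0)\ \ge\ \frac{\kappa^2}{\kappa_H^2}\,\eta^3\,\sigma_H,\qquad \eta(q^2)=\frac{s_0-q^2}{s_0-m_H^2}. \tag{3.1}$$

The ratio $\kappa/\kappa_H$ does not run, so we evaluate it at $\mu=2m$.

To prove eq. (3.1), recall that the squared tree amplitudes are the same for $G^2$ and $G\widetilde G$ [13]. In the $gg$, $qg$ and $q\bar q$ channels they are proportional to

$$\frac{(q^2)^4+\hat s^4+\hat t^4+\hat u^4}{\hat s\hat t\hat u},\qquad \frac{\hat s^2+\hat u^2}{-\hat t},\qquad \frac{\hat t^2+\hat u^2}{\hat s}.$$

Set $z=q^2/\hat s$, $\hat t=-\hat s(1-z)x$ and $\hat u=-\hat s(1-z)\bar x$, with $\bar x=1-x$. Phase space supplies a factor $(1-z)/\hat s$. Up to a constant in each channel, $d\hat\sigma/dx=\kappa^2\alpha_s(1-z)^3H(z,x)$, where

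$$H_{gg}=\frac1{x\bar x}\left[\frac{1+z^4}{(1-z)^4}+x^4+\bar x^4\right],\quad H_{qg}=\frac1x\left[\frac1{(1-z)^3}+\frac{\bar x^2}{1-z}\right],\quad H_{q\bar q}=x^2+\bar x^2 . \tag{3.2}$$

All three functions are non-decreasing in $z$.

Now map each Higgs configuration with $p_T>p_0$ to the mediator configuration with the same incoming momenta and the same $x$. We assign to it the same renormalisation and factorisation scales, which are of order $p_T$. The parton distributions are then identical.

Since $p_T=\sqrt{\hat s\,x\bar x}\,(1-z)$, the map multiplies $p_T$ by $\rho=(\hat s-q^2)/(\hat s-m_H^2)$. By eq. (3.2), it multiplies the weight by at least $\rho^3\kappa^2/\kappa_H^2$. The ratio $\rho$ is non-decreasing in $\hat s$, and $\hat s\ge s_0$, so $\rho\ge\eta$. The map is injective and all other configurations have non-negative weight. This proves eq. (3.1).

We next include the decay. With a fixed-width propagator,

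$$\sigma(pp\to SSj)=\frac{g^2}{32\pi^2}\int dq^2\,\frac{\sigma_{q^2}\sqrt{1-4m^2/q^2}}{(q^2-M^2)^2+\gamma^2M^4}. \tag{3.3}$$

For a cut $p_T>p$, eq. (3.1) applies up to $q_p^2=s_0-(s_0-m_H^2)\,p/p_0$. Take $150\ {\rm GeV}\le M\le q_p$ and keep only the window

$$0.7M^2\le q^2\le(1+\Delta)M^2,\qquad \Delta=\min\left(0.3,\ q_p^2/M^2-1\right).$$

In this window the square root is at least $\beta_-=\sqrt{1-4m^2/(0.7M^2)}$. The Breit–Wigner mean of $q^2$ over the window does not exceed $M^2$. Because $\eta^3$ is convex and decreasing, Jensen's inequality bounds its mean from below by $\eta^3(M^2)$. Integrating and using eq. (2.3), we obtain

$$\boxed{\ \sigma(pp\to SSj;\,p_T>p)\ \ge\ \sigma_H\,\frac{\langle\sigma v\rangle\,M^2\,\beta^4\beta_-\,\eta^3(M^2)}{512\,K\,m^2\,\kappa_H^2(2m)}\ \frac{\arctan\frac{0.3}{\gamma}+\arctan\frac{\Delta}{\gamma}}{\pi\gamma}\ } \tag{3.4}$$

The right-hand side decreases with $\gamma$. Its value at $\gamma=0.1$, the largest width admitted in [5], therefore holds for all narrower mediators, whatever their branching ratios. At the best fit and for $\Delta=0.3$, it equals $19.1\,{\rm fb}\times(M/{\rm TeV})^2\beta^4\beta_-\eta^3$.

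With 139 fb$^{-1}$, ATLAS excludes at 95% CL visible cross sections above 4.1, 2.1 and 1.2 fb for missing transverse momentum above 700, 800 and 900 GeV, respectively [14]. For these cuts $q_p=1105$, 905 and 646 GeV.

Let $\epsilon$ be the ratio of the visible cross section to the leading-order one. **We assume $\epsilon\ge1$.** For the next-to-leading-order enhancement of 1.81 found for $\sigma_H$ [12], this corresponds to a selection efficiency of at least 55%.

The assumption can be checked on a light invisible pseudoscalar. Setting $(\kappa/\kappa_H)^2\sigma_H<1.2$ fb gives $\kappa(1\,{\rm TeV})<1.3\times10^{-5}\,{\rm GeV^{-1}}$. The full ATLAS analysis of that case gives the stronger limit $8\times10^{-6}\,{\rm GeV^{-1}}$ [14], which indicates that our procedure is conservative.

Table 1 compares eq. (3.4) with the data. The bound increases with $M$ up to 969 GeV, since $M^2\eta^3$ increases for $M^2<s_0/4$ and $\Delta=0.3$ throughout. Between 969 and 1050 GeV, $M^2\beta^4\beta_-\eta^3$ varies by less than 1% while $\Delta$ decreases. The endpoints thus determine each entry.

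| $M$ [GeV] | $p$ [GeV] | ATLAS limit [fb] | $m=51.2$ GeV | $m=57.5$ GeV | $m=65$ GeV |
|---|---|---|---|---|---|
| 360–560 | 900 | 1.2 | 2.1 | 1.6 | 1.26 |
| 560–790 | 800 | 2.1 | 5.2 | 4.2 | 3.3 |
| 790–1050 | 700 | 4.1 | 7.8 | 6.4 | 5.2 |

*Table 1. The last three columns give a lower bound, in fb, on the mono-jet cross section over each interval of $M$, for $\gamma\le0.1$.*

All masses from 360 to 1050 GeV are excluded. At the best fit the exclusion starts at 320 GeV, where eq. (3.4) gives 1.25 fb.

For $M=750$ GeV and $p=800$ GeV, the bound is 6.5 fb at the best fit, so $\epsilon>0.33$ suffices to exclude it. It is 3.5 fb at $m=80$ GeV and 2.3 fb at $m=100$ GeV, the largest DM mass scanned in [5]. Both values exceed the limit of 2.1 fb.

### 3.2 Direct detection constraints

Equation (3.4) loses its power for heavier or broader mediators, and there scattering takes over. Tree-level exchange gives no spin-independent amplitude. The first contribution is of order $g^2\kappa^2$: the $S$ particle emits a virtual $\phi$, which scatters on the nucleon and is reabsorbed. We compute it as a mass shift, following Cottingham's treatment of electromagnetic masses [15].

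In a medium of nucleons at rest with unit density, the inverse $\phi$ propagator becomes $\ell^2-M^2+\kappa^2X(\ell)$, where

$$X(\ell)=i\int d^4x\,e^{i\ell x}\,\langle N|T\,G\widetilde G(x)\,G\widetilde G(0)|N\rangle_{\rm conn}. \tag{3.5}$$

Let $\mathcal A$ be the resulting shift of the mass of $S$. The Born cross section is $\sigma_{\rm SI}=\mu_N^2\mathcal A^2/\pi$, with $\mu_N$ the DM–nucleon reduced mass. We insert $X$ in the one-loop self-energy of $S$ and rotate to Euclidean momentum, with modulus $Q$ and angle $\theta$ to the time axis:

$$2m\,\mathcal A=-g^2\int\frac{d^4\ell_E}{(2\pi)^4}\,\frac{\kappa^2X(\ell)}{(Q^2+M^2)^2\,(Q^2+2imQ\cos\theta)}. \tag{3.6}$$

The integral is dominated by $Q\sim M$, where the operator product expansion applies.

At lowest order, expand the gluon field around a background. The vertex in eq. (2.1) couples the fluctuation to the current $-4\kappa\,\partial_\mu\phi\,\widetilde G^{a\mu\nu}$. Exchanging one gluon between two such currents gives

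$$X=16\,\frac{\ell_\mu\ell_\rho}{\ell^2}\langle\widetilde G^{a\mu\nu}\widetilde G^{a\rho}{}_{\nu}\rangle=-4\langle G^2\rangle-16\,\frac{\ell_\mu\ell_\rho}{\ell^2}\langle T_g^{\mu\rho}\rangle . \tag{3.7}$$

We used $\widetilde G^{\mu\nu}\widetilde G^{\rho}{}_\nu=-T_g^{\mu\rho}-\frac14g^{\mu\rho}G^2$, where $T_g$ is the traceless gluon stress tensor. Its matrix element is $x_gm_N(u^\mu u^\rho-g^{\mu\rho}/4)$, with $u$ the nucleon velocity and $x_g$ the gluon momentum fraction. The last term of eq. (3.7) is therefore $-4x_gm_NU_2(\cos\theta)$, where $U_n$ are the Chebyshev polynomials of the second kind.

The coefficient of $G^2$ is known from QCD sum rules [16], and Zoller has computed its radiative corrections [11]. His leading term, $64\,O_1$ with $O_1=-G^2/4$, agrees with eq. (3.7) once we allow for his dual tensor being twice ours. For six flavours and $\mu=Q$, his result multiplies $-4\langle G^2\rangle$ by

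$$C=1+\frac{137}{12}\,a+54.0\,a^2 . \tag{3.8}$$

This coefficient is finite and free of contact terms, because $G\widetilde G$ is a total derivative [11].

The trace anomaly fixes the matrix element [17]. With six flavours,

$$\langle G^2\rangle=-\frac{8\,m_N}{7a}\,h,\qquad h=\frac{1-(1+2a)f_N}{1+13a/14}, \tag{3.9}$$

where $f_N=\sum_q\langle m_q\bar qq\rangle/m_N=0.308(18)$ [18].

For the angular integral, define

$$w=\frac{2}{1+\sqrt{1+4m^2/Q^2}},\qquad\text{so that}\qquad Q^2=\frac{m^2w^2}{1-w}.$$

Then $Q^2+2imQ\cos\theta=(Q^2/w)(1-2\zeta\cos\theta+\zeta^2)$ with $\zeta=-i\sqrt{1-w}$. By the generating function and orthogonality of the $U_n$, the four-dimensional angular average of $U_n/(Q^2+2imQ\cos\theta)$ is $w\zeta^n/Q^2$. Hence

$$\mathcal A=-\frac{m_N}{32\pi^2m}\int_0^\infty dQ^2\,w\,\frac{g^2\kappa^2(Q)}{(Q^2+M^2)^2}\left[\frac{32\,Ch}{7a(Q)}+4x_g(1-w)\right]. \tag{3.10}$$

The integral converges, and its two terms have the same sign. For the mediator masses of interest the second is below $10^{-3}$ of the first, and we drop it. Since $w\le Q/m$, hadronic momenta $Q<Q_0$ carry a fraction of the weight of order $Q_0^3/(mM^2)$, about $10^{-6}$ for $Q_0=3$ GeV.

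The measure $dQ^2/(Q^2+M^2)^2$ is symmetric in $\ln(Q^2/M^2)$. We may therefore evaluate the running quantities at $Q=M$, with relative errors of order $a^2$ and $a\,m^2/M^2$. An integration by parts reduces the remaining integral to $J/M^2$, where

$$J=\int_0^1\frac{(1-w)\,dw}{1-w+rw^2}=1-r\left(\ln\frac1r-\frac32\right)+O(r^2\ln r),\qquad r=\frac{m^2}{M^2}.$$

Eliminating the couplings with eq. (2.3) gives

$$\boxed{\ |\mathcal A|\ \ge\ \frac{m_N\langle\sigma v\rangle M^2}{112\pi\,m^3}\ \frac{a(M)\,C\,h}{a^2(2m)\,K}\ \beta^4J\ } \tag{3.11}$$

with equality up to terms of order $\gamma^2$, and with $C$ and $h$ evaluated at $M$.

At the best fit and $M=750$ GeV we have $a(M)=0.0290$, $C=1.377$, $h=0.656$ and $\beta^4J=0.933$. This gives $|\mathcal A|=1.43\times10^{-10}\,{\rm GeV^{-2}}$. Up to slowly varying factors,

$$\sigma_{\rm SI}\simeq2.2\times10^{-48}\,{\rm cm^2}\left(\frac{\langle\sigma v\rangle}{2.16\times10^{-26}\,{\rm cm^3/s}}\right)^{2}\left(\frac{M}{750\,{\rm GeV}}\right)^{4}\left(\frac{57.5\,{\rm GeV}}{m}\right)^{6}. \tag{3.12}$$

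The cross section grows with the mediator mass. Annihilation forces $g\kappa\propto M^2$, while the loop scales as $g^2\kappa^2/M^2$.

Equation (3.11) is complete at next-to-leading order in QCD and includes the $a^2$ terms of $C$ and $K$. Removing these terms raises $|\mathcal A|$ by 10%, which we take as the QCD uncertainty. The error on $f_N$ contributes 3%. We have omitted other $a^2$ effects, from quark operators, axial-current mixing and the top mass. The last includes an induced Higgs exchange, of relative order $a^2M^2/m_H^2$ up to logarithms. Further loops of $S$ and $\phi$ are of relative order $\gamma$.

LZ excludes at 90% CL $\sigma_{\rm SI}>2.2\times10^{-48}\,{\rm cm^2}$ at $m=40$ GeV [19], that is, $|\mathcal A|>1.45\times10^{-10}\,{\rm GeV^{-2}}$. At each recoil energy, the event rate is proportional to $\mathcal A^2/m$ times a velocity integral that does not decrease with $m$. For $m\ge40$ GeV we thus count as excluded

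$$|\mathcal A|>1.45\times10^{-10}\,{\rm GeV^{-2}}\sqrt{m/40\ {\rm GeV}}, \tag{3.13}$$

since the spectrum then lies everywhere above one that LZ rules out. Equation (3.11) increases with $M$, so this is an upper bound on the mediator mass. It needs no collider input and applies to any perturbative width.

### 3.3 Several mediators

One may try to weaken the bound through interference. Consider $N$ pseudoscalars with masses $M_i\ge M>2m$ and real couplings $g_i$ and $\kappa_i$. Annihilation depends on $F(4m^2)$, where

$$F(t)=\sum_{i=1}^N\frac{g_i\kappa_i}{M_i^2-t}.$$

Both mediator lines in eq. (3.6) carry the same momentum, so eq. (3.10) now contains the square $F(-Q^2)^2$. At fixed $\langle\sigma v\rangle$, and with the running frozen,

$$|\mathcal A|\propto\int_0^\infty dQ^2\,w\,f^2,\qquad f=\frac{F(-Q^2)}{F(4m^2)}=P(Q^2)\prod_{i=1}^N\frac{M_i^2-4m^2}{M_i^2+Q^2}.$$

Here $P$ is a polynomial of degree at most $N-1$ with $P(-4m^2)=1$. Each factor in the product is positive and increases with $M_i$. Replacing every $M_i$ by $M$ at fixed $P$ can therefore only lower the integral.

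After this replacement, take $m/M\to0$ and set $y=M^2/(M^2+Q^2)$. Then $f=y\,R(y)$, where $R$ is a polynomial of degree at most $N-1$ with $R(1)=1$. The integral becomes $M^2\int_0^1R^2dy$.

Expand $R$ in the orthonormal Legendre polynomials $\sqrt{2k+1}\,P_k(2y-1)$. The Cauchy–Schwarz inequality gives

$$1=R(1)^2\le\sum_{k=0}^{N-1}(2k+1)\int_0^1R^2dy=N^2\int_0^1R^2dy .$$

For $m\ll M$ we conclude that

$$\sigma_{\rm SI}^{(N)}\ \ge\ \frac{\sigma_{\rm SI}^{(1)}}{N^4}, \tag{3.14}$$

where the right-hand side refers to a single mediator of mass $M$. The constant is optimal at this order, because the extremal $f$ is a limit of functions with $N$ simple poles approaching $M^2$. Interference thus relaxes the upper bound on the lightest mass by at most a factor $N$, up to logarithmic running.

If all $g_i\kappa_i$ have the same sign, $f$ is a convex combination of single-pole functions, each at least as large as the one with mass $M$. The bound is then not relaxed at all, for any $N$.

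### 3.4 Reproducing the Galactic Centre Excess

Table 2 combines the constraints for a single mediator. In each row the LZ bound lies below 1050 GeV, where the exclusion of Table 1 ends, so the two excluded ranges overlap. Both constraints weaken as $m$ increases, and the last row covers the whole $1\sigma$ interval.

| $m$ [GeV] | $\alpha_s(2m)$ | $K$ | $\sigma_{\rm SI}$ at $M=750$ GeV [cm²] | LZ alone [GeV] | LZ and ATLAS, $\gamma\le0.1$ [GeV] |
|---|---|---|---|---|---|
| 51.2 | 0.1160 | 1.917 | $4.1\times10^{-48}$ | $M<690$ | $M<290$ |
| 57.5 | 0.1140 | 1.897 | $2.2\times10^{-48}$ | $M<830$ | $M<320$ |
| 65.0 | 0.1120 | 1.878 | $1.1\times10^{-48}$ | $M<1020$ | $M<360$ |

*Table 2. Upper bounds on the mediator mass for a thermal relic that fits the GCE.*

The overlap is wide at the best fit. At $m=65$ GeV it is comparable to the 5% QCD uncertainty of the LZ bound, so a narrow gap near 1.1 TeV cannot be ruled out there.

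The mass bounds scale approximately as $\langle\sigma v\rangle^{-1/2}$. If the relic abundance is not imposed, the halo uncertainty on the GCE cross section, about a factor of five in either direction [1], must be propagated.

The results refer to the Lagrangian (2.1), and two kinds of extension can modify them:

1. The mono-jet bound requires the gluon coupling to remain point-like at partonic energies of a few TeV.
2. Additional operators such as $S^2H^\dagger H$, $\phi^2S^2$ or $\phi^2G^2$ add to $\mathcal A$ and could cancel it.

The operator $\phi^2G^2$ arises in common completions [3]. For instance, $n$ identical heavy colour triplets with mass $M_Q$ and pseudoscalar Yukawa coupling $\lambda$ give $|\kappa|=n\alpha_s\lambda/(8\pi M_Q)$. They also generate $\phi^2G^2$ with coefficient $n\alpha_s\lambda^2/(24\pi M_Q^2)$. This multiplies the leading-order amplitude by

$$1-\frac{4\pi}{3n\alpha_s}\simeq1-\frac{46}{n}.$$

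The scattering is then enhanced for $n\lesssim23$ and reduced for larger multiplicities.

## 4 Conclusions

We have determined how heavy a gluon-coupled pseudoscalar can be if it mediates the annihilation of thermal scalar DM into the GCE. The analysis rests on the following results:

- **LHC searches:** the leading-order mono-jet rate obeys the lower bound (3.4), which contains no free coupling and needs only one published Higgs cross section.
- **Direct detection:** the spin-independent amplitude is fixed by the annihilation cross section through eq. (3.11). At the best fit, LZ alone requires $M<830$ GeV.
- **Several mediators:** for $m\ll M$, $N$ interfering states reduce the scattering cross section by at most the optimal factor $N^4$.

For $\Gamma/M\le0.1$ and the stated selection efficiency, a single mediator must be lighter than 320 GeV at the best fit, and lighter than 360 GeV over the $1\sigma$ mass range. In particular, the 750 GeV solution of [5] is excluded whether or not the resonance decays to photons. We do not establish that the lighter masses are viable; they remain a target for di-photon, mono-jet and $\gamma$-ray line searches.
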